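\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\gz}{\mathfrak z}
\newcommand{\Orth}{\mathrm O}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\TO}{\widetilde{\mathrm O}^+}
\newcommand{\TS}{\widetilde{\mathrm{SO}}^+}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Reflective modular forms:\\ short proofs of Gritsenko's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
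\maketitle

\begin{abstract}
Gritsenko proved that an orthogonal modular variety of dimension $n$ carrying a strongly reflective form of weight at least $n$ has Kodaira dimension $-\infty$ or $0$, and he constructed three towers of strongly reflective forms. We give simpler proofs of both results. In the proof of the criterion, the chain rule and a Laurent expansion replace toroidal compactification, the description of the branch divisor and Freitag's extension theorem. The divisors of the fourteen forms in the towers are found by a connectedness argument, without Borcherds products.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A modular form for a group of type $\Orth(2,n)$ is strongly reflective if its zeros are simple and lie on mirrors of reflections. The main theorem of Gritsenko's paper \cite{G} (Theorem 1.5 there, Theorem \ref{main} below) computes Kodaira dimensions from such a form $F$ of weight $k\ge n$. The rest of that paper is mainly devoted to three towers of strongly reflective forms, which provide the examples.

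The proof of the criterion in \cite{G}, repeated in the survey \cite{GHS3}, examines the obstructions to extending pluricanonical forms. It relies on the description of the ramification divisor in \cite{GHS1}, on the boundary theory of \cite{AMRT} and on Freitag's extension criterion \cite{F}. For $k>n$, Gritsenko and Hulek \cite{GH} later deduced uniruledness from the Miyaoka--Mori theorem, and Maeda and Odaka \cite{MO} refined this using log canonical pairs.

In \S 1 we prove all cases of the criterion without these tools. We keep Gritsenko's idea of dividing by a power of $F$. The necessary conditions on a pluricanonical form come from one observation: its pull-back is locally divisible by a power of a Jacobian, and this Jacobian vanishes on mirrors and at cusps. The same vanishing is familiar for the Rankin--Cohen--Ibukiyama operator (see \cite{AI}, \cite{W}). For existence we use the classical extension of square integrable forms of top degree. This treats singular points, branch divisors and cusps together.

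In \S 2 we state the theorem on the towers and apply the criterion to them. Gritsenko found their divisors by constructing weak Jacobi forms of weight $0$, determining their singular Fourier coefficients and comparing the resulting Borcherds products with Jacobi liftings. The later treatments known to us, such as \cite{WW} and \cite{SWW}, also use Borcherds products. In \S 3 and \S 4 we use instead that the divisor of a modular form is connected when $n\ge4$. An unexpected component would meet a known one and leave an unexpected zero one step down the tower. At the bottom this contradicts the classical description of the zeros of Igusa's form $\chi_{10}$.

Several ingredients of this second argument have precedents. Linear sections avoiding the boundary are used in \cite{GH}. The compatibility of the $D_8$-tower with quasi pull-back is noted in \cite[\S 3]{G}. Chains of restrictions ending in Siegel modular forms occur in \cite{FH}, and an induction by quasi pull-back gives a Koecher principle in \cite[\S 2]{WW}.

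\section{Pluricanonical forms and reflective modular forms}

Fix an even lattice $L$ of signature $(2,n)$ with $n\ge3$. Let $\cD=\cD(L)$ be one component of
$$
\{[Z]\in\PP(L\otimes\CC)\mid (Z,Z)=0,\ (Z,\overline Z)>0\},
$$
and let $\Gamma$ have finite index in the group $\Orth^+(L)$ of isometries preserving $\cD$. The space $M_k(\Gamma,\chi)$ consists of the holomorphic functions on the affine cone over $\cD$ that are homogeneous of degree $-k$ and satisfy $F\circ g=\chi(g)F$ for $g\in\Gamma$. Its subspace of cusp forms is $S_k(\Gamma,\chi)$. As in \cite{G}, characters have finite order.

A vector $r\in L\otimes\QQ$ with $r^2<0$ defines a reflection $\sigma_r$ and a divisor $\cD_r=\cD\cap r^\perp$. We call $\cD_r$ a \emph{mirror} of $\Gamma$ if $\sigma_r$ or $-\sigma_r$ lies in $\Gamma$.

\begin{definition}
A non-zero $F\in M_k(\Gamma,\chi)$ is {\bf strongly reflective} for $\Gamma$ if each irreducible component of $\div F$ is a mirror of $\Gamma$ and has multiplicity one.
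\end{definition}

We use three general facts about modular forms.
\smallskip

\noindent
{\bf (A)} \emph{The Baily--Borel theorem} \cite{BB}. The quotient $\Gamma\backslash\cD$ is Zariski open in the normal projective variety $\operatorname{Proj}\bigoplus_kM_k(\Gamma)$, and its complement has dimension at most $1$. In particular, its rational functions are quotients of modular forms of equal weight.
\smallskip

\noindent
{\bf (B)} \emph{Koecher's principle} (see \cite{BB}, \cite{Ma}). Modular forms of weight $0$ are constant, and those of negative weight vanish. Each $0$-dimensional cusp realises $\cD$ as a tube $V+iC$, where $C$ is the positive cone of a Lorentzian space $V$. On this tube a modular form has an expansion
$$
F(Z)=\sum_l a(l)e^{2\pi i(l,Z)}
$$
over the points of a rational lattice that lie in $\overline C$.
\smallskip

\noindent
{\bf (C)} \emph{The Petersson integral of a cusp form converges} (see \cite{Bo}, \cite[Ch.~10]{Ma}). In weight $n$ this integral is $\int_{\Gamma\backslash\cD}|F|^2\,|dZ\wedge d\overline Z|$, where $dZ=dZ_1\wedge\dots\wedge dZ_n$ in linear coordinates on a tube.
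\smallskip

Recall that $F$ is a cusp form when, in every tube, $a(l)=0$ for $l^2=0$. Equivalently, in every tube,
\begin{equation}\label{cusp}
\lim_{y\to+\infty}F(Z+iyu)=0
\quad\text{for all $Z$ and all rational }u\in\overline C\setminus\{0\}.
\end{equation}
Recall also that $f\mapsto f\,(dZ)^m$ identifies $M_{mn}(\Gamma,\det^m)$ with the space of $\Gamma$-invariant holomorphic $m$-canonical forms on $\cD$. This is the adjunction formula for the quadric, so up to a constant it does not depend on the tube.

\begin{lemma}\label{jac}
Let $X$ be a smooth projective model of $\Gamma\backslash\cD$, let $\varphi\colon\cD\dashrightarrow X$ be the natural map, and let $m\ge1$. For $\alpha\in H^0(X,mK_X)$ write $\varphi^*\alpha=f\,(dZ)^m$. Then $f\in S_{mn}(\Gamma,\det^m)$, and $f$ vanishes to order at least $m$ on every mirror of $\Gamma$.
\end{lemma}

\begin{proof}
Embed $X$ in a projective space. By (A) we have $\varphi=[G_0:\dots:G_s]$ with modular forms $G_i$ of equal weight. Cancelling common factors locally shows that $\varphi$ is holomorphic outside a set of codimension at least $2$. Where it is holomorphic, write $\alpha=h\,(dx_1\wedge\dots\wedge dx_n)^m$ in local coordinates on $X$. Then
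\begin{equation}\label{chain}
f=(h\circ\varphi)\,J^m,\qquad
J=\det\Bigl(\frac{\partial(x_i\circ\varphi)}{\partial Z_j}\Bigr).
\end{equation}
By Hartogs' theorem $f$ is holomorphic on $\cD$. It is modular because $\varphi$ is $\Gamma$-invariant.

If $\cD_r$ is a mirror, then $\varphi\circ\sigma_r=\varphi$. At a general point of $\cD_r$, the differential $d\varphi$ therefore kills the $(-1)$-eigenvector of $d\sigma_r$. So $J$ vanishes on $\cD_r$, and $f$ vanishes there to order at least $m$.

To verify (\ref{cusp}) at a point $Z_0$, write $Z=Z_0+tu+W$, where $\Im t>0$ and $W$ is a small vector in a complement of $\CC u$. Put $q=e^{2\pi it}$. After replacing $u$ by a multiple, (B) shows that $f$ and the $G_i$ are holomorphic in $(q,W)$, also at $q=0$. Cancel the largest power of $q$ dividing all the $G_i$. Then $\varphi$ is holomorphic in $(q,W)$ near a general point of $\{q=0\}$, and we can use (\ref{chain}) there. Since $\partial/\partial t=2\pi iq\,\partial/\partial q$, the Jacobian $J$ is divisible by $q$. Hence $f$ vanishes on $\{q=0\}$.
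\end{proof}

\begin{theorem}[{\cite[Theorem 1.5]{G}}]\label{main}
Let $F\in M_k(\Gamma,\chi)$ be strongly reflective for $\Gamma$.

{\rm 1)} If $k>n$, or if $k=n$ and $F$ is not a cusp form, then $\kappa(\Gamma\backslash\cD)=-\infty$.

{\rm 2)} If $k=n$ and $F$ is a cusp form, then $\kappa(\Gamma_\chi\backslash\cD)=0$ for $\Gamma_\chi=\ker(\chi\cdot\det)$. In fact all plurigenera of this variety equal $1$.
\end{theorem}

\begin{proof}
1) Suppose that $k\ge n$ and that $\alpha\ne0$ in Lemma \ref{jac}. Then $f\ne0$, because $\varphi$ is a local isomorphism at a general point. The quotient $f/F^m$ is a holomorphic modular form of weight $m(n-k)\le0$. By (B), $k=n$ and $f$ is a constant multiple of $F^m$. As $f$ satisfies (\ref{cusp}), so does $F$. This proves 1). It also shows that all plurigenera are at most $1$ for any group for which $F$ is strongly reflective.

2) We check that $\Gamma_\chi$ is such a group. Let $\cD_r$ be a component of $\div F$, and let $g=\pm\sigma_r$ belong to $\Gamma$. Then $F\circ\sigma_r=cF$ for a constant $c$. The holomorphic function $F(Z)/(Z,r)$ is multiplied by $-c$ under $\sigma_r$, and it is not identically zero on the cone over $\cD_r$, which $\sigma_r$ fixes pointwise. Thus $c=-1$. Consequently $\chi(g)=-(\pm1)^n=\det g$, and $g\in\Gamma_\chi$.

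It remains to find a non-zero canonical form on a smooth projective model $X$ of $\Gamma_\chi\backslash\cD$. The form $F\,dZ$ is $\Gamma_\chi$-invariant, so it descends to a holomorphic $n$-form $\alpha$ on a dense Zariski open set $X^\circ\subset X$. By (C), $\alpha$ is square integrable. Near a general point of a divisor $\{x_1=0\}$ in $X\setminus X^\circ$, expand
$$
\alpha=\sum_{j\in\ZZ}a_j(x_2,\dots,x_n)\,x_1^j\;dx_1\wedge\dots\wedge dx_n.
$$
By Parseval's identity each $|a_j|^2|x_1|^{2j}$ is locally integrable, which forces $a_j=0$ for $j<0$. So $\alpha$ extends in codimension one, and then to $X$ by Hartogs' theorem. Its powers show that all plurigenera are at least $1$.
\end{proof}

This completes the proof of the main theorem. The remaining sections concern the examples.

\section{Modular varieties of Kodaira dimension zero}

For a positive definite even lattice $S$ put $L(S)=2U\oplus S(-1)$, where $U$ is the hyperbolic plane. Let $\Gamma_S=\TO(L(S))$ be the subgroup of $\Orth^+(L(S))$ acting trivially on the discriminant group $S^\vee/S$, and let $\TS(L(S))$ be its subgroup of determinant $1$. For $v\in L(S)$, the positive integer $\div(v)$ generates the ideal $(v,L(S))$.

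The next theorem collects Theorems 3.2, 4.2 and 5.1 of \cite{G}. The Jacobi liftings $\Delta_S$ are defined in \S 3, and the proof is in \S 4.

\begin{theorem}\label{towers}
Let $S$ be one of the following fourteen lattices.
$$
\begin{array}{c|c|c|c|c}
S&\text{range}&\text{weight}&v^2&\div(v)\\ \hline
D_k&2\le k\le8&12-k&-4&2\\
kA_2&1\le k\le3&12-3k&-6&3\\
kA_1&1\le k\le4&6-k&-2&2
\end{array}
$$
Then $\Delta_S$ is a modular form for $\Gamma_S$ of the indicated weight. Its character is trivial in the first two rows and has order $2$ in the third. It is a cusp form unless $S=D_8$, $3A_2$ or $4A_1$.

Its divisor is the sum, with multiplicity one, of the $\cD_v$ for the vectors $\pm v\in L(S)$ with the indicated invariants; for $D_4$ only the $\Gamma_S$-orbit of $2e_1$ is taken. For each $D_k$ these vectors form one orbit.

The form $\Delta_S$ is modular with a character $\chi$, and strongly reflective, for the group $\widehat\Gamma_S$ generated by $\Gamma_S$ and these reflections $\sigma_v$.
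\end{theorem}

\begin{corollary}
For $S=2A_1$, $2A_2$, $D_5$, the varieties $(\widehat\Gamma_S)_\chi\backslash\cD(L(S))$ have dimensions $4$, $6$, $7$ and Kodaira dimension $0$. The variety $\TS(L(D_k))\backslash\cD(L(D_k))$ has Kodaira dimension $-\infty$ for $k=3$ and $0$ for $k=5$.
\end{corollary}

\begin{proof}
In the first three cases $\Delta_S$ is a cusp form of weight $2+\rank S$, so Theorem \ref{main} applies. For $D_k$ with $k$ odd, $\sigma_v$ acts as $-1$ on $D_k^\vee/D_k\cong\ZZ/4\ZZ$, and $\det(-\sigma_v)=1$. Thus $\Delta_{D_k}$ is strongly reflective for $\TS(L(D_k))$. For $k=3$ it has weight $9$ in dimension $5$, and for $k=5$ weight $7$ in dimension $7$.
\end{proof}

\noindent
{\bf Remark.} For $2A_1$ and $2A_2$, \cite[Theorem 2.2]{G} names smaller groups, whose elements have determinant $1$. The lattices have even rank, so those groups have no mirrors and Theorem \ref{main} does not apply to them directly. We make no claim about them.

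\section{Jacobi theta-series and their liftings}

We use the standard tube coordinates $(\omega,\gz,\tau)\in\HH\times(S\otimes\CC)\times\HH$ on $\cD(L(S))$ and put $\Sigma=\{\gz=0\}$. We regard $\ell\in S^\vee$ as a linear form in $\gz$, so that $\cD_\ell=\{\ell(\gz)=0\}$ contains $\Sigma$. The theta-series
$$
\vartheta(\tau,z)=\sum_{m\in\ZZ}\Bigl(\frac{-4}{m}\Bigr)e^{\pi i(m^2\tau/4+mz)}
=2\pi i\,\eta(\tau)^3z+O(z^3)
$$
is odd in $z$.

Consider the following lattices $S$, each with a number $Q$ and a list of linear forms $\ell_1,\dots,\ell_N$. On $D_k\subset\bigoplus\ZZ e_i$ we use Euclidean coordinates. On $A_1$ and $A_2$ we use coordinates in a basis of simple roots.
$$
\begin{array}{c|l|c|l}
&S&Q&\ell_1,\dots,\ell_N\\ \hline
\mathrm{I}&D_k,\ \ 2\le k\le8&1&z_1,\dots,z_k\\
\mathrm{II}&kA_2\oplus jA_1,\ \ 1\le k+j\le3&1&
x,\,y,\,y-x\text{ on each }A_2;\\
&&&x,\,x\text{ on each }A_1\\
\mathrm{III}&kA_1,\ \ 1\le k\le4&2&x\text{ on each }A_1
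\end{array}
$$
In every case $\sum\ell_i(\gz)^2=(\gz,\gz)/Q$. Put
$$
P=\prod_{i=1}^N\ell_i,\qquad
\psi(\tau,\gz)=\eta(\tau)^{24/Q-3N}\prod_{i=1}^N\vartheta(\tau,\ell_i(\gz)),
\qquad w=\frac{12}Q-N.
$$
The function $\vartheta$ is a holomorphic Jacobi form. By the Macdonald identity for $A_2$, so is $\eta^{-1}\vartheta(\tau,x)\vartheta(\tau,y)\vartheta(\tau,y-x)$ (see \cite{CG}). Now $\psi$ is a product of such forms and of $\eta^e$, where $e=24-3k$, $24-8k-6j$, $12-3k$ in the three rows. Hence $\psi$ is a holomorphic Jacobi form of weight $w$ and index $1/Q$ without constant term, and it is a cusp form if $e>0$. Its character is trivial for $Q=1$. For $Q=2$ it is the character of $\eta^{12}$ times a binary character of the Heisenberg group.

The Jacobi lifting theorem (\cite[Theorem 3.1]{G94} for $Q=1$, \cite[\S 2]{CG} for $Q=2$) states that, for such a Jacobi form,
\begin{equation}\label{lift}
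F=\Lift(\psi)=\sum_{\substack{m\ge1\\ (m,Q)=1}}\frac1m
\sum_{\substack{ad=m\\ b\bmod d}}a^w\,
\psi\Bigl(\frac{a\tau+Qb}{d},a\gz\Bigr)e^{2\pi im\omega/Q}
\end{equation}
is a modular form of weight $w$ for $\Gamma_S$, with a character of order $Q$. The three towers $\Delta_S$ are the liftings in row I, in row II with $j=0$, and in row III. The entries with $j>0$ are intermediate steps for the induction.

\begin{lemma}\label{elem}
{\rm a)} The quotient $F/P$ is holomorphic and does not vanish identically on $\Sigma$.

{\rm b)} Suppose that $\rank S\ge2$ and that the entry is not $D_2$ in row {\rm I}. Let $\ell$ occur exactly $r\ge1$ times in the list. Then $(F/\ell^r)|_{\cD_\ell}$ is a non-zero constant multiple of the lifting $F'$ for $S'=S\cap\ker\ell$ in the same row.

{\rm c)} If $e>0$, every exponent in the Fourier expansion of {\rm(\ref{lift})} has positive norm.
\end{lemma}

\begin{proof}
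a) Each term of (\ref{lift}) is divisible by $P$. The coefficient of $e^{2\pi i\omega/Q}$ in $(F/P)|_\Sigma$ is $(2\pi i)^N\eta^{24/Q}$.

b) Passing to $\ker\ell$ replaces $D_k$ by $D_{k-1}$, or replaces an $A_2$ by $A_1$, or deletes an $A_1$. Up to signs, the remaining linear forms restrict to the list for $S'$. Therefore
$$
\bigl(\psi(\tau,a\gz)/\ell(\gz)^r\bigr)\big|_{\ell=0}
=\pm(2\pi ia)^r\,\psi'(\tau,a\gz),
$$
with a sign independent of $a$. Substitute this in (\ref{lift}) and use $w'=w+r$.

c) The substitution in (\ref{lift}) multiplies the hyperbolic norm of a Fourier exponent of $\psi$ by $a^2$.
\end{proof}

\section{The divisors of the three towers}

\begin{lemma}\label{conn}
Let $n\ge4$, and let $F$, $G$ be non-zero modular forms of positive weight for $\Gamma$, with characters. The zero set of $F$ in $\Gamma\backslash\cD$ is connected, and each of its irreducible components meets the zero set of $G$.
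\end{lemma}

\begin{proof}
By (A), suitable powers of $F$ and $G$ define ample divisors on the Baily--Borel compactification. Cut the compactification by $n-2\ge2$ general hyperplanes. The result is an irreducible projective surface $Y$ which misses the boundary. Each component of $\{F=0\}$ contains a complete curve lying in $Y$, and $G$ has a zero on this curve by ampleness.

The support of an effective ample divisor on a normal projective surface is connected \cite[III, Corollary 7.9]{H}. Applied to the normalisation of $Y$, this shows that $Y\cap\{F=0\}$ is connected. Since this set meets every component of $\{F=0\}$, the latter is connected too.
\end{proof}

The components of the zero set in $\cD$ form a locally finite family, and their $\Gamma$-orbits correspond to the components in $\Gamma\backslash\cD$. So if we divide the components in $\cD$ into two non-empty $\Gamma$-invariant classes, a member of one class meets a member of the other.

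\begin{proposition}\label{zeros}
For every lifting $F$ of \S 3, each component of $\div F$ is a $\Gamma_S$-translate of some $\cD_{\ell_i}$. Its multiplicity is that of $\ell_i$ in $P$.
\end{proposition}

\begin{proof}
Call a component \emph{standard} if it contains a $\Gamma_S$-translate of $\Sigma$. By Lemma \ref{elem}\,a), the components containing $\Sigma$ are exactly the $\cD_{\ell_i}$, with the stated multiplicities. We must therefore show that all components are standard. We use the following observation.

\begin{itemize}
\item[$(*)$]
Let $S'\subset S$ have corank one, and let $F'$ be a non-zero form on $\cD'=\cD(L(S'))$ whose divisor has only standard components. If a component $E$ of $\div F$ satisfies $\emptyset\ne E\cap\cD'\subset\{F'=0\}$, then $E$ is standard.
\end{itemize}
Indeed, $E\cap\cD'$ has pure codimension one in $\cD'$. It thus contains a component of $\div F'$, and hence $g\Sigma$ for some $g\in\Gamma_{S'}$. Extend $g$ by the identity on $L(S')^\perp$. A vector $x\in L(S)^\vee$ projects to some $x'\in L(S')^\vee$, and $gx-x=gx'-x'\in L(S')$. So $g\in\Gamma_S$, which proves $(*)$.

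We now argue by induction on the rank, treating rows II and III before row I.
\smallskip

\emph{Rank one.} For $S=A_1$ the domain is the Siegel upper half-space of genus $2$, the group acts as $\Sp_4(\ZZ)$, and $\Sigma$ is the diagonal. Classically, the cusp forms of weight $10$ are the multiples of Igusa's form $\chi_{10}$, whose zero set is the orbit of the diagonal (see \cite{I}, \cite[Kap.~III]{F}). By Lemma \ref{elem}\,a) and c), $F^Q$ is a non-zero cusp form of weight $10$. This starts rows II and III.
\smallskip

\emph{The inductive step.} Take an entry as in Lemma \ref{elem}\,b), and suppose that non-standard components exist. By Lemma \ref{conn}, one of them, say $E$, meets a standard component. After a translation, $E$ meets $\cD_\ell$ for some $\ell$ in the list. Since $E\ne\cD_\ell$, the function $F/\ell^r$ vanishes on $E$. Hence $F'$ vanishes on $E\cap\cD_\ell$. By induction and $(*)$, $E$ is standard, a contradiction.
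\smallskip

\emph{The start of row I.} Identify $D_2$ with $2A_1$ by $z_1=x_1+x_2$, $z_2=x_1-x_2$. Let $G$ be the lifting for $2A_1$ in row III, whose zeros are now known. By Lemma \ref{conn}, any component $E$ of $\div F$ meets $\div G$. After a translation it meets $\{x_i=0\}=\cD(L(A_1))$ for $i=1$ or $2$. There $\psi$ restricts to $\pm\eta^{18}\vartheta^2$, so $F$ restricts, up to sign, to the lifting of rank one in row II. By $(*)$, $E$ is standard.
\end{proof}

It remains to express the result in terms of lattice vectors. As in \cite{G}, we use Eichler's criterion \cite[Proposition 3.3]{GHS2}: the $\TS(L(S))$-orbit of a primitive vector $v$ is determined by $v^2$ and the class of $v/\div(v)$ in the discriminant group.

\begin{proof}[Proof of Theorem \ref{towers}]
The weights and characters were given in \S 3. For the fourteen forms $P$ has no repeated factor, so all zeros are simple by Proposition \ref{zeros}.

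Modulo $2$, the non-zero classes of $D_k^\vee/D_k$ have norms $1$, $k/4$, $k/4$, and the first class contains all $\pm e_i$. For $kA_2$ and $kA_1$, a class with $p$ non-zero components has norm $2p/3$ and $p/2$ respectively. The $\ell_i$ have norm $1$, $2/3$, $1/2$ in the three towers. In the given ranges, except for $D_4$, the only classes of this norm are therefore those of the $\pm\ell_i$.

Let $\delta=2$, $3$, $2$ in the three towers. The vectors $\delta\ell_i$ have the invariants listed in the theorem. Conversely, a vector $v$ with these invariants is primitive because $L(S)$ is even, and $v/\delta$ is congruent to some $\pm\ell_i$ if $S\ne D_4$. By Eichler's criterion $v$ lies in the orbit of $\pm\delta\ell_i$. For every $D_k$, the same criterion puts all $\pm2e_i$ in one orbit. Proposition \ref{zeros} now gives the stated divisor.

If $S\ne D_8$, $3A_2$, $4A_1$, the list of norms shows that no non-zero class is isotropic. Every primitive isotropic vector then has divisor $1$, so Eichler's criterion leaves a single $0$-dimensional cusp. In these cases $e>0$, and $\Delta_S$ is a cusp form by Lemma \ref{elem}\,c).

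Finally, $\sigma_{\ell_i}$ preserves $S$ and permutes the linear forms up to signs. It sends $P$ to $-P$, because $\ell_i$ is a simple factor. As $\vartheta$ is odd, it also changes the sign of $\psi$, and hence of (\ref{lift}). These reflections and $\Gamma_S$ generate $\widehat\Gamma_S$. So $\Delta_S$ is modular for $\widehat\Gamma_S$, and each component of its divisor is a mirror of that group.
\end{proof}

\noindent
{\bf Conclusion.} The criterion needs only the general facts (A)--(C). The towers need in addition the Jacobi lifting that defines them, the connectedness of ample divisors, Eichler's criterion and Igusa's form $\chi_{10}$. The proofs in \cite{G} also yield product expansions of the $\Delta_S$. These are not part of the theorems above, and we have neither used nor reproved them.

\end{document}
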